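\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\tM}{\widetilde M}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\dzz}{i\,dz\wedge d\bar z}
\newcommand{\dww}{i\,dw\wedge d\bar w}

\begin{document}

\title[Ambihermitian generalized K\"ahler surfaces]
{A direct classification of ambihermitian generalized K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the Apostolov--Gualtieri classification of compact
generalized K\"ahler four-manifolds with oppositely oriented complex
structures. The universal cover is found from two scalar elliptic
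equations, and no classification theorem for complex surfaces is used.
\end{abstract}

\maketitle

\section{Introduction}

A {\it generalized K\"ahler structure}, in the form found by Gates, Hull
and Ro\v{c}ek~\cite{GHR} and by Gualtieri~\cite{gualtieri}, is a
Riemannian metric $g$ together with two orthogonal complex structures
$J_\pm$ whose fundamental forms $F_\pm=g(J_\pm\cdot,\cdot)$ obey
\begin{equation}\label{GK}
d^c_+F_++d^c_-F_-=0,\qquad dd^c_+F_+=0.
\end{equation}
On a four-manifold it is of {\it ambihermitian type} if the orientations
of $J_+$ and $J_-$ are opposite.

\vspace{0.2cm}\noindent{\it Question.} Which compact complex surfaces
arise as $(M,J_+)$ for such a structure?

\vspace{0.2cm} Apostolov and Gualtieri gave the complete answer. Below,
surfaces are connected and $\HH$ is the upper half-plane.

\begin{thm}[{\cite[Theorem 1]{AG}}]\label{main}
For a compact complex surface $(M,J)$, the existence of a generalized
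K\"ahler structure of ambihermitian type with $J_+=J$ is equivalent to
the holomorphic tangent bundle being a direct sum of two holomorphic line
bundles. The surfaces with this property are exactly the following:
\begin{enumerate}
\item[\rm (a)] the ruled surfaces $P(E)$, with $E$ a projectively flat
holomorphic bundle of rank two on a compact Riemann surface;
\item[\rm (b)] the surfaces having a complex torus as a finite unramified
cover;
\item[\rm (c)] the elliptic surfaces of Kodaira dimension $1$ with $b_1$
even, in which every singular fibre is a multiple of a smooth elliptic
curve;
\item[\rm (d)] the surfaces of general type $(\HH\times\HH)/\Gamma$, with
$\Gamma=\pi_1(M)$ acting diagonally;
\item[\rm (e)] the Hopf surfaces $(\C^2\setminus\{0\})/\Gamma$, with
$\Gamma$ generated by ${\rm diag}(\alpha,\beta)$ and
${\rm diag}(\lambda,\mu)$, where $0<|\alpha|\le|\beta|<1$ and
$\lambda,\mu$ are primitive $\ell$-th roots of unity;
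\item[\rm (f)] the Inoue surfaces $S_{\mathcal M}$.
\end{enumerate}
Each of them carries a family of such structures parametrized by an
arbitrary smooth function on $M$.
\end{thm}

We recall the definition of $S_{\mathcal M}$ from \cite{inoue}. Let
${\mathcal M}\in SL(3,\Z)$ have a non-real eigenvalue $a$ with
eigenvector $(c_j)$, and an eigenvalue $b>1$ with real eigenvector
$(c'_j)$. Then $S_{\mathcal M}$ is the quotient of $\C\times\HH$ by the
group generated by ${\rm diag}(a,b)$ and the three translations by
$(c_j,c_j')$.

The difficult part of Theorem~\ref{main} is the list. In \cite{AG} it is
deduced from Beauville's theorem on surfaces with split tangent
bundle~\cite{beauville} (see also \cite{KO}) and from Wall's geometrization
of elliptic surfaces~\cite{wall}. Beauville's proof runs through the
Enriques--Kodaira classification. It uses the Aubin--Yau theorem, the
canonical bundle formula, Inoue's classification theorem in class VII,
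and the work of Kodaira and Kato on Hopf surfaces. Recent work on these
surfaces, such as \cite{FJ}, quotes the list from the same sources. The
splitting theorems of \cite{BPT,openai} hold in all dimensions, but they
require a K\"ahler metric and so do not reach (e) and (f).

Our proof uses none of these results. Write $T^{1,0}M=L_1\oplus L_2$ and
consider the degrees of the summands for a Gauduchon metric. If one degree
is non-positive, an equation of Liouville type gives a transverse metric
of constant curvature. The universal cover is then a product of curves,
and elementary group theory identifies $M$. If both degrees are positive,
either the same conclusion holds or $M$ has an affine structure. In that
case the size of the largest affine ellipsoid around a point solves the
second equation of \eqref{GK}, and the maximum principle shows that $M$
is a Hopf surface.

Besides standard elliptic theory and complex analysis, we quote
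Gauduchon's theorem, Riemann--Roch with Serre duality, and Bieberbach's
theorem. To check that every surface in (c) occurs, we also quote the
signature theorem and the local form of a multiple fibre.

Several ideas are borrowed. The bracket argument in
Proposition~\ref{split} and the use of Gauduchon's theorem there come
from \cite{AG}. The vanishing of $c_1(L_j)^2$ is due to Baum and
Bott~\cite{BB} and is also Beauville's starting point.
Proposition~\ref{nonpositive} is a scalar form of the uniformization
method of Hitchin and Simpson~\cite{hitchin,simpson}, which is applied to
K\"ahler manifolds in \cite[Theorem B]{beauville}.
Proposition~\ref{hopf} is a variant of Fried's theorem on similarity
manifolds~\cite{fried}; see \cite{alexandre} for extensions to dilations
with unequal weights. We use Fried's radius function, but replace his
dynamical argument by an integration.

\section{Hermitian surfaces}

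Let $M$ be a compact complex surface, $\tM$ its universal cover and
$\Gamma$ the deck group. We identify Hermitian metrics with their
fundamental forms. Gauduchon's theorem~\cite{gauduchon} says that each
Hermitian conformal class contains a metric $\omega$ with
$\partial\bar\partial\omega=0$, unique up to a constant factor. Fix one
such $\omega$, and put
$$Pv=\frac{\ddb v\wedge\omega}{\omega^2}.$$
The operator $P$ is elliptic of index zero. Its kernel consists of the
constants by the maximum principle, and $\int_M(Pv)\,\omega^2=0$. So its
image is the space of functions of mean zero.

The {\it degree} of a closed real $(1,1)$-form $\sigma$ is
$\deg\sigma=\int_M\sigma\wedge\omega$. The degree of a holomorphic line
bundle is that of the curvature $\rho=-\ddb\log h$ of any Hermitian
metric $h$ on it. By the Poincar\'e--Lelong formula, it equals $2\pi$
times the area of the divisor of any non-zero holomorphic section. Hence
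{\it a non-trivial line bundle of degree $\le0$ has no non-zero
holomorphic section}. This applies to every bundle of negative degree.

A real $(1,1)$-form orthogonal to $\omega$ is anti-self-dual. Thus,
pointwise,
\begin{equation}\label{asd}
\sigma\wedge\omega=0\quad\Longrightarrow\quad
\sigma^2=-|\sigma|^2\,{\rm vol}.
\end{equation}
This gives a well-known form of the Hodge index theorem.

\begin{lemma}\label{index}
If $\sigma$ is a closed real $(1,1)$-form of degree zero, then
$\int_M\sigma^2\le0$. In case of equality, $\sigma=\ddb v$ for a real
function $v$.
\end{lemma}
\begin{proof}
Choose $v$ with $(\sigma-\ddb v)\wedge\omega=0$. By Stokes' theorem
$\int_M\sigma^2=\int_M(\sigma-\ddb v)^2$, and \eqref{asd} applies.
\end{proof}

\section{Generalized K\"ahler structures and transverse metrics}

We begin with the equivalence in Theorem~\ref{main}.

\begin{prop}\label{split}
A generalized K\"ahler structure of ambihermitian type on $M$ with
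$J_+=J$ determines a holomorphic splitting $T^{1,0}M=L_1\oplus L_2$.
Every splitting into holomorphic line bundles arises in this way, from a
family of structures parametrized, up to scale, by $C^\infty(M,\R)$.
\end{prop}
\begin{proof}
Let $J_\pm$ be $g$-orthogonal complex structures with opposite
orientations. They lie in different summands of
$\mathfrak{so}(4)=\mathfrak{so}(3)\oplus\mathfrak{so}(3)$, so they
commute. Hence $TM$ is an orthogonal sum of $J_+$-invariant plane fields
$T_1$ and $T_2$, on which $J_-=J_+$ and $J_-=-J_+$ respectively.
Accordingly $T^{1,0}M=L_1\oplus L_2$ and $F_\pm=\omega_1\pm\omega_2$.

Write $d\omega_j=A_j+B_j$ with $A_j\in\wedge^2T_1^*\otimes T_2^*$ and
$B_j\in T_1^*\otimes\wedge^2T_2^*$. The action of $J_-$ on $3$-forms is
that of $-J_+$ on the first space and that of $J_+$ on the second. Since
$d^c_\pm F_\pm=J_\pm dF_\pm$, we get
$$d^c_+F_++d^c_-F_-=2J_+(A_2+B_1).$$
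For sections $X,X'$ of $T_1$ and $Y$ of $T_2$ we have
$A_2(X,X',Y)=-\omega_2([X,X'],Y)$, and symmetrically for $B_1$. So the
first equation of \eqref{GK} says exactly that $T_1$ and $T_2$ are
integrable.

Suppose it holds. Then $L_1\oplus\bar L_1=T_1\otimes\C$ and
$L_1\oplus\bar L_2=T^{1,0}_{J_-}M$ are involutive. Thus $[X,Z]^{1,0}$
lies in $L_1$ whenever $Z$ is a section of $L_1$ and $X$ has type
$(0,1)$. This means that $L_1$ is holomorphic, and likewise so is $L_2$.

Conversely, holomorphic line fields are integrable, so a holomorphic
splitting has {\it adapted coordinates} $(z,w)$, in which $\partial_z$
spans $L_1$ and $\partial_w$ spans $L_2$. Changes of adapted coordinates
act on $z$ and $w$ separately, so the charts $(z,\bar w)$ define a complex
structure $J_-$ of the opposite orientation. Choose Hermitian metrics
$\omega_j$ on $L_j$. For every $\varphi\in C^\infty(M,\R)$, all metrics
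conformal to $e^\varphi\omega_1+\omega_2$ satisfy the first equation of
\eqref{GK}. By Gauduchon's theorem exactly one of them, up to scale,
satisfies the second.
\end{proof}

Fix a holomorphic splitting. In adapted coordinates a metric on $L_1$ is
a form $\omega_1=h\,\dzz$ with $h>0$, and its curvature is
$\rho=-\ddb\log h$. Everything said about $L_1$ applies also to $L_2$.

\begin{defn}
The metric $\omega_1$ is {\it uniformizing} if $h$ is independent of $w$
and the resulting metric in the variable $z$ has constant Gauss curvature.
\end{defn}

\begin{lemma}\label{bott}
We have $\int_M\rho^2=0$ and $\int_M\rho\wedge\omega_1\ge0$. If the second
integral vanishes, then $h$ is independent of $w$.
\end{lemma}
\begin{proof}
The form $\psi=(\log h)_w\,dw$ is globally defined, and
$\rho-i\,d\psi=i\,d\big((\log h)_z\big)\wedge dz$. The latter form has
square zero and zero product with $\omega_1$. Since
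$d\omega_1=(\psi+\bar\psi)\wedge\omega_1$, Stokes' theorem gives
$\int_M\rho^2=0$ and
\[
\int_M\rho\wedge\omega_1=\int_Mi\,d\psi\wedge\omega_1
=\int_Mi\,\psi\wedge\bar\psi\wedge\omega_1.\qedhere
\]
\end{proof}

\begin{prop}\label{nonpositive}
If $\deg L_1\le0$, then $L_1$ has a uniformizing metric.
\end{prop}
\begin{proof}
Replacing $\omega_1$ by $e^v\omega_1$ replaces $\rho$ by $\rho-\ddb v$. So
we may assume that $\rho\wedge\omega=c\,\omega^2$ for a constant $c\le0$.
If $c=0$, set $\kappa=0$. If $c<0$, set $\kappa=-1$ and rescale once more,
using a solution of
$$Pv=\frac{\omega_1\wedge\omega}{\omega^2}\,e^v+c.$$
The coefficient of $e^v$ is strictly positive, so very negative constants
are subsolutions and large constants are supersolutions. A smooth solution
therefore exists by monotone iteration, as in \cite{KW}.

In both cases we now have $(\rho-\kappa\omega_1)\wedge\omega=0$, while
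Lemma~\ref{bott} gives
$$\int_M(\rho-\kappa\omega_1)^2=-2\kappa\int_M\rho\wedge\omega_1\ge0.$$
By \eqref{asd}, $\rho=\kappa\omega_1$. Then $\rho\wedge\omega_1=0$, so $h$
is independent of $w$, and the Gauss curvature is $\kappa$.
\end{proof}

A uniformizing metric is locally pulled back from the simply connected
model $U=\C P^1$, $\C$ or $\HH$ of the same curvature, by a holomorphic
submersion which is unique up to an isometry of $U$. On $\tM$ these local
maps continue to a global submersion, the {\it developing map}.

\begin{prop}\label{dichotomy}
At least one of the following holds.
\begin{enumerate}
\item[\rm (i)] One of $L_1$, $L_2$ has a uniformizing metric.
\item[\rm (ii)] There are a local biholomorphism
$\Phi=(z,w):\tM\to\C^2$, numbers $s,t>0$ and a non-zero homomorphism
$\tau:\Gamma\to\R$ such that each $\gamma\in\Gamma$ satisfies
\begin{equation}\label{affine}
(z,w)\circ\gamma=(a_\gamma z+c_\gamma,\ b_\gamma w+c'_\gamma),
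\end{equation}
with constant coefficients, $|a_\gamma|^2=e^{s\tau(\gamma)}$ and
$|b_\gamma|^2=e^{t\tau(\gamma)}$.
\end{enumerate}
\end{prop}
\begin{proof}
By Proposition~\ref{nonpositive} we may assume $0<\deg L_1\le\deg L_2$.
Then $L_1^*$ and $L_2^*$ have no non-zero sections, so every holomorphic
$1$-form on $M$ vanishes.

\vspace{0.1cm}
{\it Suppose $b_1(M)>0$.} Take a closed, non-exact real $1$-form, and
write its lift to $\tM$ as $df$. Then $f\circ\gamma=f+\tau(\gamma)$ with
$\tau\ne0$, and $\eta=\ddb f=d(i\bar\partial f)$ is an exact form on $M$.
If $\deg\eta$ were zero, Lemma~\ref{index} would give $\eta=\ddb v$ on
$M$. The holomorphic form $\partial(f-v)$ would then vanish, forcing
$\tau=0$. So we may assume $\deg\eta>0$, changing the sign of $f$ if
necessary.

Put $s=\deg L_1/\deg\eta$. The form $\rho-s\eta$ has degree zero, and
$\int_M(\rho-s\eta)^2=\int_M\rho^2=0$. By Lemma~\ref{index} we can rescale
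$\omega_1$ so that $\rho=s\eta$, that is, so that $\log h+sf$ is
pluriharmonic. Now $(\log h+sf)_w\,dw$ is a global holomorphic $1$-form on
$M$, hence zero. Thus $e^{sf}\omega_1$ is a flat uniformizing metric on
$\tM$, and it equals $\dzz$ for a holomorphic function $z$ on $\tM$. In
the same way $e^{tf}\omega_2=\dww$, with $t=\deg L_2/\deg\eta$. A deck
transformation multiplies these two forms by $e^{s\tau(\gamma)}$ and
$e^{t\tau(\gamma)}$, which gives (ii).

\vspace{0.1cm}
{\it Suppose $b_1(M)=0$.} Then the Euler number
$n=c_1(L_1)c_1(L_2)=2+b_2(M)$ is positive. Since $c_1(L_j)^2=0$,
Riemann--Roch gives
$$\chi(\cO)=\tfrac{1}{12}(2n+n)=\tfrac n4,\qquad
\chi(L_1)=\chi(\cO)+\tfrac n2=3\chi(\cO)\ge3.$$
Also $h^2(L_1)=h^0(K_M\otimes L_1^*)=0$, because that bundle has negative
degree. So $L_1$ has three linearly independent sections
$\phi_j\partial_z$, $j=0,1,2$. The bundle $L_1\otimes L_2^*$ has degree
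$\le0$, and it is non-trivial since its $c_1^2$ is $-2n$. Its global
sections $(\phi_j)_w\,\partial_z\otimes dw$ therefore vanish, so each
$\phi_j$ depends on $z$ alone.

Under a change of coordinate $z'=z'(z)$, the Wronskian of the $\phi_j$
gains a factor $(dz'/dz)^3$ from the coefficients and the inverse factor
from the derivatives. It is thus a holomorphic function on $M$, hence a
constant, which is non-zero by linear independence. Consequently
$[\phi_0:\phi_1:\phi_2]$ is a holomorphic map $M\to\C P^2$ whose
differential has kernel $L_2$ everywhere. Its Stein factorization is a
submersion onto a compact Riemann surface, with the same kernel. Pulling
back a metric of constant curvature gives (i).
\end{proof}

\section{The classification}

We examine the two alternatives of Proposition~\ref{dichotomy} in turn.

\begin{prop}\label{product}
In case {\rm (i)}, $M$ belongs to one of the classes {\rm (a)--(d)} or
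{\rm (f)}.
\end{prop}
\begin{proof}
Say $\omega_2$ is uniformizing. Its developing map $w:\tM\to U$ has
$\ker dw=L_1$ and is equivariant for an isometric action of $\Gamma$ on
$U$. We first apply Ehresmann's classical argument. The leaves of $L_2$ in
$\tM$ are complete for the lift of a metric $\omega_1+\omega_2$, and $w$
is a local isometry on each. So each leaf covers $U$, and therefore maps
isomorphically onto it. Sliding along these leaves to a fixed fibre $F$ of
$w$ gives a biholomorphism $\tM\cong F\times U$. The group $\Gamma$
preserves both foliations, so it acts diagonally. The curve $F$ is
connected and simply connected, so it too is $\C P^1$, $\C$ or $\HH$.

If one factor is $\C P^1$, then $\Gamma$ acts properly on the other. It
also acts freely there, since every M\"obius transformation has a fixed
point. So $M$ is a flat $\C P^1$-bundle over a compact curve, which is
(a). If both factors are $\HH$, the Poincar\'e metrics make $K_M$
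positive, and we are in case (d).

There remain $\C\times\C$ and, up to order, $\C\times\HH$. Whenever
$\Gamma$ acts by affine maps as in \eqref{affine}, let $N$ be its subgroup
of translations and $V\subset\C^2$ the real span of $N$. Then $N$ is a
lattice in $V$, preserved by the linear parts
${\rm diag}(a_\gamma,b_\gamma)$, and $\Gamma/N$ is abelian. We use a
standard remark on affine manifolds.

\vspace{0.1cm}\noindent
$(*)$ {\it Suppose a real linear map sends $\tM$ onto a vector space $W$,
equivariantly for an affine action of $\Gamma/N$. If some element acts on
$W$ without the eigenvalue $1$, then $W=0$.}

\vspace{0.1cm}\noindent
Indeed, that element has a unique fixed point, which is then fixed by the
abelian group $\Gamma/N$. Its preimage $Y\subset\tM$ is convex and
$\Gamma$-invariant. Both $Y/\Gamma$ and $M$ are aspherical with
fundamental group $\Gamma$, so $H_4(Y/\Gamma)\cong H_4(M)\ne0$. Hence
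$\dim Y=4$ and $W=0$.

\vspace{0.2cm}
{\it The case $\C\times\C$.} Here $\Gamma$ acts as in \eqref{affine}, with
$|b_\gamma|=1$. Suppose $|a_\gamma|\ne1$ for some $\gamma$, and let $V_1$
be the projection of $V$ to the first factor. By $(*)$ with $W=\C/V_1$, we
have $V_1=\C$. The linear part of $\gamma$ is isometric on the kernel of
$V\to V_1$, so its determinant on $V$ has modulus $|a_\gamma|^2\neq1$.
This is impossible, since it preserves $N$. So $\Gamma$ is a cocompact
discrete group of Euclidean motions. By Bieberbach's theorem its
translations form a lattice of finite index, which is (b).

\vspace{0.2cm}
{\it The case $\C\times\HH$.} Let $G$ be the closure of the image of
$\Gamma$ in $PSL(2,\R)$.

Suppose $G$ is discrete. The reduced fibres of $M\to\HH/G$ are the compact
curves $\C/\Gamma_w$, where the stabilizer $\Gamma_w$ of $w$ acts freely
on $\C$. So they are smooth elliptic curves. The kernel of $\Gamma\to G$
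has finite index in $\Gamma_w$, so it is a lattice in $\C$. Every
$a_\gamma$ preserves this lattice, whence $a_\gamma^{12}=1$. The product
K\"ahler metric therefore descends, and $b_1(M)$ is even. A section of
$K_M^{12k}$ is periodic in $z$, hence independent of $z$. These sections
are thus the $G$-invariant holomorphic $12k$-differentials on $\HH$, whose
dimension grows linearly with $k$. This is (c).

Suppose $G$ is not discrete. The second derived group of $\Gamma$ acts
trivially on $\C$, hence properly on $\HH$, so its image in $PSL(2,\R)$ is
discrete. As $PSL(2,\R)$ is perfect, this image would be dense if $G$ were
the whole group. So $\dim G$ is $1$ or $2$. The fixed set of the identity
component of $G$ in $\HH\cup\partial\HH$ is then an interior point, a pair
of boundary points, or one boundary point, and $G$ preserves it. In the
first two cases the distance to an invariant point or geodesic would be an
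unbounded continuous function on $M$. So we may assume that $G$ fixes
$\infty$. Then $\Gamma$ acts as in \eqref{affine} with $b_\gamma>0$ and
$c'_\gamma\in\R$, and $V\subset\C\times\R$.

Write $w=x+iy$. The character $\gamma\mapsto b_\gamma$ is non-trivial,
since otherwise $y$ would descend to $M$. So is $\gamma\mapsto a_\gamma$,
since otherwise $d(\dzz\wedge dx/y)$ would be an exact volume form on $M$.
No group is a union of two proper subgroups, so some $\gamma$ has
$a_\gamma\ne1$ and $b_\gamma\ne1$. Apply $(*)$ to the map
$(z,w)\mapsto(z,x)$ modulo $V$. It shows that $N$ is a lattice in
$\C\times\R$. The linear parts therefore embed $\Gamma/N$ in $SL(3,\Z)$,
their positive determinants $|a_\gamma|^2b_\gamma$ being equal to $1$.

If $b_\gamma\ne1$, none of the eigenvalues $a_\gamma,\bar a_\gamma,
b_\gamma$ is $\pm1$. The characteristic polynomial is then irreducible
over $\mathbb Q$. So its roots are simple, $a_\gamma$ is not real, and
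$\gamma$ preserves no proper non-zero rational subspace of $V$. If
$b_\delta=1$, the linear part of $\delta$ has a non-zero fixed subspace in
$V$, which is rational and preserved by such a $\gamma$. Hence
$\delta\in N$. Thus $\log b$ embeds $\Gamma/N$ in $\R$. The image is
discrete, because a bound on $|\log b_\gamma|$ bounds the integer matrix
of $\gamma$. So $\Gamma/N$ has a generator $\gamma$ with $b_\gamma>1$.
Moving its fixed point in $\C\times\R$ to the origin, and choosing a basis
of $N$, we obtain the presentation (f).
\end{proof}

\begin{prop}\label{hopf}
In case {\rm (ii)}, $M$ belongs to the class {\rm (e)}.
\end{prop}
\begin{proof}
To a real function $u$ of $(z,w)$ associate the metric
$$\Omega(u)=s^{-2}e^{-su}\,\dzz+t^{-2}e^{-tu}\,\dww.$$
Then $\ddb\,\Omega(u)=Q(u)\,\dzz\wedge\dww$, where
$$Q(u)=s^{-2}(e^{-su})_{w\bar w}+t^{-2}(e^{-tu})_{z\bar z}.$$

{\it Step 1: a model solution.} Following \cite{GO}, define a real
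analytic function $u_0$ on $\C^2\setminus\{0\}$ by
$$|z|^2e^{-su_0}+|w|^2e^{-tu_0}=1.$$
It is even and increases from $-\infty$ to $+\infty$ along each ray. With
$u_0(0)=-\infty$, its sublevel sets are solid ellipsoids. The map
${\rm diag}(a_\gamma,b_\gamma)$ adds $\tau(\gamma)$ to it.

We check that $Q(u_0)=0$; compare the metrics on Hopf surfaces in
\cite{SU,FJ}. Where $zw\ne0$, regard $q=|z|^2e^{-su_0}$ as a function of
$\xi=\log|z|^2$ and $\eta=\log|w|^2$. Since $|w|^2e^{-tu_0}=1-q$,
$$|zw|^2Q(u_0)=s^{-2}q_{\eta\eta}-t^{-2}q_{\xi\xi}.$$
This vanishes, because $q$ is invariant under translations in the
direction $(s,t)$.

\vspace{0.1cm}
{\it Step 2: the largest ellipsoid.} Pull back the flat connection of
$\C^2$ by $\Phi$, so that $\Phi(\exp_xv)=\Phi(x)+v$. Let $Z_x\subset\C^2$
be the set of $v$ for which $\exp_xv$ is undefined. These sets omit $0$
and together form a closed subset of $\tM\times\C^2$. If some $Z_x$ were
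empty, $\Phi$ would have a global section and so be bijective. Any
$\gamma$ with $\tau(\gamma)\neq0$ would then have a fixed point, which is
impossible. Hence
$$u(x)=\min_{v\in Z_x}u_0(v)$$
is finite and lower semicontinuous, and $u\circ\gamma=u+\tau(\gamma)$.

The map $\exp_x$ gives a section $\sigma_x$ of $\Phi$ over the ellipsoid
$E_x=\Phi(x)+\{u_0<u(x)\}$. Choose a minimizing $v$ and put
$p_x=\Phi(x)+v\in\partial E_x$. Since $v\in Z_x$, the section $\sigma_x$
has no limit along the radius ending at $p_x$. We claim that
\begin{equation}\label{barrier}
u(y)\le u_0(\Phi(y)-p_x)\quad\text{for }y\in\sigma_x(E_x),
\quad\text{with equality at }y=x.
\end{equation}
Indeed, $\sigma_x$ and $\sigma_y$ agree at $\Phi(y)$, hence on the convex
set $E_x\cap E_y$. If the inequality failed, $E_y$ would contain $p_x$,
and $\sigma_y(p_x)$ would be the missing limit.

By \eqref{barrier}, $u$ is also upper semicontinuous, hence continuous.
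So any point has a small ball $B$ around it, in the chart $\Phi$, such
that $B\subset\sigma_x(E_x)$ for all $x\in B$, and such that the vectors
$\Phi(y)-p_x$ with $x,y\in B$ stay in a compact subset of
$\C^2\setminus\{0\}$. On $B$, therefore, $u$ is the minimum of the
functions $u^x=u_0(\Phi-p_x)$, $x\in B$. These solve $Q=0$ and are
uniformly bounded in $C^3$. In particular $u$ is locally Lipschitz.

\vspace{0.1cm}
{\it Step 3: $u$ is a solution.} Define $Q_\varepsilon$ from $Q$ by
replacing each derivative $\phi_{z\bar z}$ with
$$\frac1{2\pi\varepsilon^2}\int_0^{2\pi}
\big(\phi(z+\varepsilon e^{i\theta},w)-\phi(z,w)\big)\,d\theta,$$
and similarly for $\phi_{w\bar w}$. By \eqref{barrier},
$$Q_\varepsilon(u)(x)\ge Q_\varepsilon(u^x)(x)=O(\varepsilon),$$
uniformly on compact subsets of $B$. Letting $\varepsilon\to0$, we get
$Q(u)\ge0$ as a distribution. But $\Omega(u)$ is $\Gamma$-invariant, so
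$\ddb\,\Omega(u)$ is a non-negative measure on $M$. Its total mass is zero
by Stokes' theorem. Hence $Q(u)=0$, that is,
$$t^{-1}{\rm div}_z(e^{-tu}\nabla_zu)+s^{-1}{\rm div}_w(e^{-su}\nabla_wu)=0.$$
This is an elliptic equation in divergence form with locally Lipschitz
coefficients. The Schauder estimates~\cite{GT} give $u\in C^{1,\alpha}$
and then, by iteration, $u\in C^\infty$.

\vspace{0.1cm}
{\it Step 4: conclusion.} Near $x$, the difference $u^x-u$ of two smooth
solutions satisfies a linear elliptic equation. It is non-negative and
vanishes at $x$, so it vanishes near $x$ by the strong maximum principle.
(The sign of the zeroth order coefficient is irrelevant when the minimum
is zero.) By analytic continuation, any germ of $u_0(\cdot-p)$ determines
its pole $p$. So $p_x$ is locally constant, hence constant, and we take it
to be the origin.

Now $u=u_0\circ\Phi$, and $\Phi$ is a local isometry from
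$(\tM,\Omega(u))$ to $(\C^2\setminus\{0\},\Omega(u_0))$. The source is
complete because $M$ is compact. So $\Phi$ is a covering, and therefore a
biholomorphism. The affine maps \eqref{affine} preserve
$\C^2\setminus\{0\}$, so $\gamma={\rm diag}(a_\gamma,b_\gamma)$.

The sets $\{|u_0|\le C\}$ are compact and $\Gamma$ acts properly. Hence
$\tau$ has finite kernel and infinite cyclic image. As $\Gamma$ acts
freely on both punctured axes, each of the characters $a$ and $b$ is
injective. So $\ker\tau$ is cyclic, say of order $\ell$, and the entries
of a generator are primitive $\ell$-th roots of unity. An element mapping
to the negative generator of $\tau(\Gamma)$ is ${\rm diag}(\alpha,\beta)$
with $|\alpha|,|\beta|<1$. Interchanging $z$ and $w$ if necessary, we
obtain (e).
\end{proof}

For the converse, the main point is the class (c). We use the classical
device of averaging over a torus.

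\begin{lemma}\label{elliptic}
The tangent bundle of every surface in {\rm (c)} splits holomorphically.
\end{lemma}
\begin{proof}
Let $\pi:M\to\Sigma$ be the fibration. Near a fibre of multiplicity $m$,
taking an $m$-th root of the base coordinate and normalizing gives a
smooth elliptic fibration, which is an unramified cyclic cover of a
neighbourhood of that fibre~\cite[III.9, V.10]{BHPV}. So the $j$-invariant
of the fibres has no poles, and is constant. Hence $M$ is covered by
unramified charts $C\times\Delta\to M$ that respect the fibration, where
$C$ is a fixed elliptic curve and $\Delta$ is a disc. The changes of chart,
including the deck transformations, have the form
$(z,w)\mapsto(\epsilon z+c(w),\phi(w))$ with
$\epsilon\in{\rm Aut}(C,0)$. They normalize the group of translations of
$C$. So averaging over that group is a well-defined operation on forms on
$M$, which preserves type and commutes with $d$.

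Since $b_1(M)$ is even, the signature theorem~\cite[IV.2]{BHPV} provides a
closed real $(1,1)$-form $\sigma$ with $\int_M\sigma^2>0$. Let $\eta$ be
the pull-back of an area form on $\Sigma$, so that $\eta^2=0$ and
$\deg\eta>0$. Lemma~\ref{index}, applied to the combination $\sigma-r\eta$
of degree zero, shows that $\int_M\sigma\wedge\eta\ne0$. So $\sigma$ has
non-zero integral on the fibres.

Replace $\sigma$ by its average. It is now invariant under translations,
and its restriction to each $C\times\{w\}$ vanishes nowhere. By Cartan's
formula the $(1,0)$-form $\iota_{\partial/\partial\bar z}\,\sigma$ is
closed, hence holomorphic. Its kernel is independent of the chart, and is
a holomorphic complement to the line field spanned by $\partial_z$.
\end{proof}

\vspace{0.2cm}\noindent{\bf Proof of Theorem~\ref{main}.}
Proposition~\ref{split} gives the equivalence, and the family of
structures on any surface with split tangent bundle. By
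Propositions~\ref{dichotomy}, \ref{product} and \ref{hopf}, such a surface
is on the list.

It remains to see that every listed surface has split tangent bundle.
Those in (a), (d), (e) and (f) are quotients of a product of curves, or of
$\C^2\setminus\{0\}$, by a diagonal action, so the two coordinate line
fields descend. Class (c) is Lemma~\ref{elliptic}. A surface in (b) has a
torus as a finite Galois cover. It is therefore $\C^2/\Gamma$ with
$\Gamma$ affine and with a finite group of linear parts. Each linear part
has the eigenvalue $1$, since $\Gamma$ acts freely. So the determinant
embeds this finite group in $\C^*$. The group is then cyclic, hence
diagonalizable, and two complementary eigenlines give the splitting.
\hfill$\square$

\begin{rem}
The parity of $b_1(M)$ is assumed only in Lemma~\ref{elliptic}. Kodaira
surfaces, non-K\"ahler properly elliptic surfaces, the Inoue surfaces
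$S^\pm$ and the non-diagonal Hopf surfaces are each excluded by a separate
argument in \cite{beauville} or \cite{AG}. Here they never have to be
considered.
\end{rem}

\begin{thebibliography}{99}

\bibitem{alexandre} R.~Alexandre, {\it Geodesic convexity and closed
nilpotent similarity manifolds}, arXiv:2003.03169.

\bibitem{AG} V.~Apostolov and M.~Gualtieri, {\it Generalized K\"ahler
manifolds with split tangent bundle}, arXiv:math/0605342.

\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven,
{\it Compact Complex Surfaces}, 2nd ed., Springer, 2004.

\bibitem{BB} P.~Baum and R.~Bott, {\it On the zeros of meromorphic
vector-fields}, in: Essays on Topology and Related Topics, Springer, 1970,
29--47.

\bibitem{beauville} A.~Beauville, {\it Complex manifolds with split
tangent bundle}, in: Complex Analysis and Algebraic Geometry, de Gruyter,
2000, 61--70.

\bibitem{BPT} M.~Brunella, J.~V.~Pereira and F.~Touzet, {\it K\"ahler
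manifolds with split tangent bundle}, Bull. Soc. Math. France {\bf 134}
(2006), 241--252.

\bibitem{FJ} H.~Fang and J.~Jordan, {\it On canonical metrics of complex
surfaces with split tangent and related geometric PDEs}, J. Reine Angew.
Math. {\bf 823} (2025), 255--289.

\bibitem{fried} D.~Fried, {\it Closed similarity manifolds}, Comment.
Math. Helv. {\bf 55} (1980), 576--582.

\bibitem{GHR} S.~J.~Gates, C.~M.~Hull and M.~Ro\v{c}ek, {\it Twisted
multiplets and new supersymmetric nonlinear $\sigma$-models}, Nuclear
Phys. B {\bf 248} (1984), 157--186.

\bibitem{gauduchon} P.~Gauduchon, {\it Le th\'eor\`eme de
l'excentricit\'e nulle}, C. R. Acad. Sci. Paris {\bf 285} (1977),
387--390.

\bibitem{GO} P.~Gauduchon and L.~Ornea, {\it Locally conformally K\"ahler
metrics on Hopf surfaces}, Ann. Inst. Fourier {\bf 48} (1998), 1107--1127.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, {\it Elliptic Partial
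Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{gualtieri} M.~Gualtieri, {\it Generalized complex geometry},
D.Phil. thesis, Oxford, arXiv:math/0401221.

\bibitem{hitchin} N.~J.~Hitchin, {\it The self-duality equations on a
Riemann surface}, Proc. London Math. Soc. {\bf 55} (1987), 59--126.

\bibitem{inoue} M.~Inoue, {\it On surfaces of class ${\rm VII}_0$},
Invent. Math. {\bf 24} (1974), 269--310.

\bibitem{KW} J.~L.~Kazdan and F.~W.~Warner, {\it Curvature functions for
compact $2$-manifolds}, Ann. of Math. {\bf 99} (1974), 14--47.

\bibitem{KO} S.~Kobayashi and T.~Ochiai, {\it Holomorphic structures
modeled after hyperquadrics}, T\^ohoku Math. J. {\bf 34} (1982), 587--629.

\bibitem{openai} OpenAI, {\it Universal-cover splitting for compact
K\"ahler manifolds}, preprint, 2026, github.com/openai/math.

\bibitem{simpson} C.~Simpson, {\it Constructing variations of Hodge
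structure using Yang--Mills theory and applications to uniformization},
J. Amer. Math. Soc. {\bf 1} (1988), 867--918.

\bibitem{SU} J.~Streets and Y.~Ustinovskiy, {\it Classification of
generalized K\"ahler--Ricci solitons on complex surfaces},
arXiv:1907.03819.

\bibitem{wall} C.~T.~C.~Wall, {\it Geometric structures on compact complex
analytic surfaces}, Topology {\bf 25} (1986), 119--153.

\end{thebibliography}

\end{document}
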